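\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\conv}{\operatorname{conv}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[The possible phase transitions]{The possible phase transitions in $O_2$ and in Cuntz--Krieger algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}\label{sec1}

Let $A$ be an irreducible $\{0,1\}$-matrix over a finite set $\Sigma$ which is not a permutation matrix, and let $X\subseteq\Sigma^{\mathbb N}$ be its one-sided Markov shift. The Cuntz--Krieger algebra $O_A$, \cite{CK}, is generated by partial isometries $V_i$, $i\in\Sigma$, and contains $C(X)$ as its diagonal. A \emph{potential}, that is, a continuous function $F:X\to\mathbb R$, determines a flow $\sigma^F$ on $O_A$ by
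$$
\sigma^F_t(V_i)=e^{itF}V_i,\quad i\in\Sigma .
$$
The basic example is $X=\{0,1\}^{\mathbb N}$, where $O_A=O_2$. When $F$ is strictly positive and H\"older continuous there is exactly one KMS state, \cite{OP}, \cite{E}. For general potentials uniqueness can fail, as the $g$-measures of Bramson and Kalikow show, \cite{BK}. Thomsen, \cite{Th1}, used a potential of the type studied by Hofbauer, \cite{H}, to obtain a phase transition in $O_2$. His flow has no $\beta$-KMS states below a critical value $\beta_0$, one at $\beta_0$, and a circle of extremal ones for each $\beta>\beta_0$. In this paper we determine all the phase transitions that the flows $\sigma^F$ can have.

The answer is best stated in the language of \cite{ET}. A \emph{proper simplex bundle} is a second countable locally compact Hausdorff space $S$ with a proper continuous map $\pi:S\to\mathbb R$ such that each fibre is a (possibly empty) metrizable Choquet simplex, and such that the space $\mathcal A(S,\pi)$ of continuous, fibrewise affine, real functions separates the points of $S$. An \emph{isomorphism} is a fibrewise affine homeomorphism over $\mathbb R$. For a flow on a unital separable $C^*$-algebra, the pairs $(\omega,\beta)$ with $\omega$ a $\beta$-KMS state form a proper simplex bundle, the \emph{KMS bundle}, \cite{ET}.

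Building on \cite{BEK}, Elliott, Sato and Thomsen, \cite{EST}, and Neagu, \cite{Ne}, proved that every proper simplex bundle with $0\notin\pi(S)$ is the KMS bundle of some periodic flow on any given unital UCT Kirchberg algebra. Their flows come from classification theory and do not help with the present problem: if $\sigma^F$ is periodic then $F$ is locally constant, and there is at most one KMS state. Diagonal flows with complicated KMS structure have been constructed on algebras of infinite graphs, \cite{Th2}, on UHF algebras, \cite{Th3}, and on certain crossed products, \cite{CV}. For a fixed finite matrix $A$ we prove the following.

\begin{thm}\label{MAIN}
Let $(S,\pi)$ be a proper simplex bundle. The following are equivalent.
\begin{enumerate}
\item[(i)] There is a potential $F$ such that the KMS bundle of the flow $\sigma^F$ on $O_A$ is isomorphic to $(S,\pi)$.
\item[(ii)] The set $\pi(S)$ is empty, a single non-zero point, or a closed half-line which does not contain $0$.
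\end{enumerate}
When $\pi(S)=[\beta_0,\infty)$ with $\beta_0>0$ one can take $F\geq0$, and when $\pi(S)=\{\beta_0\}$ with $\beta_0>0$ one can take $F$ strictly positive.
\end{thm}

Thus the shape of the set of inverse temperatures is the only restriction. There is none on the simplices, not even at the critical value, and none on how they vary with $\beta$.

\begin{cor}\label{COR}
Let $\beta_0>0$. The following hold in every $O_A$, and in particular in $O_2$.
\begin{enumerate}
\item Every non-empty metrizable Choquet simplex is the simplex of $\beta_0$-KMS states of $\sigma^F$ for some strictly positive $F$.
\item Among the potentials whose set of inverse temperatures is $[\beta_0,\infty)$, the sets $\{\beta:\sigma^F\text{ has more than one $\beta$-KMS state}\}$ that occur are exactly the $F_\sigma$-subsets of $[\beta_0,\infty)$.
\item There is a single potential $F\geq 0$ such that every non-empty metrizable Choquet simplex is affinely homeomorphic to the simplex of $\beta$-KMS states of $\sigma^F$ for some $\beta\in[\beta_0,\beta_0+1]$.
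\end{enumerate}
\end{cor}

The implication (i) $\Rightarrow$ (ii) is a simple consequence of known facts about pressure; the content of the theorem is the converse. Two ideas in its proof are taken from \cite{Th2} and \cite{Th3}: to place a Bratteli diagram inside a strongly connected graph, and to compare inverse limits by approximate intertwining. As in \cite{H} and \cite{Th1}, the potential depends on the lengths of long runs. We arrange that the length of a typical run reveals the value of $\beta$, and this lets one potential imitate a Bratteli diagram whose weights are arbitrary continuous functions of $\beta$. We make no claim about the modulus of continuity of $F$.

In Section \ref{sec4} we show that all extremal KMS states of the flows we construct are of type $III_1$. In \cite{Th1} those with $\beta>\beta_0$ are of type $I_\infty$.

\section{KMS states on the $C^*$-algebra of a Markov shift}\label{sec2}

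Let $\sigma$ be the shift on $X$, let $[u]$ be the cylinder set of a word $u$, and put $F^{(n)}=\sum_{j=0}^{n-1}F\circ\sigma^j$. As in \cite{Th1} we regard $O_A$ as the $C^*$-algebra of the Renault--Deaconu groupoid of $\sigma$, so that $\sigma^F$ is the flow of the cocycle defined by $F$. A Borel measure $m$ on $X$ is \emph{$e^{\beta F}$-conformal} if $m(\sigma(Y))=\int_Ye^{\beta F}\,dm$ for every Borel set $Y$ on which $\sigma$ is injective. Equivalently, $L_\beta^*m=m$, where
$$
L_\beta f(x)=\sum_{\sigma(y)=x}e^{-\beta F(y)}f(y).
$$
For a word $u$ and a Borel set $Y$ with $uY\subseteq X$ we then have
\begin{equation}\label{conf}
m(uY)=\int_Ye^{-\beta F^{(|u|)}(ux)}\,dm(x).
\end{equation}
We use the following special case of results of Renault, \cite{Re}, and Neshveyev, \cite[Theorem 1.3]{N}.

\begin{thm}\label{Nesh}
Restriction to $C(X)$ maps the $\beta$-KMS states of $\sigma^F$ onto the $e^{\beta F}$-conformal probability measures. If such a measure vanishes on the set of eventually periodic points, it is the restriction of only one $\beta$-KMS state.
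\end{thm}

The next lemma is essentially known, cf. \cite{KR}, \cite{Th0}. We include the short proof.

\begin{lemma}\label{temp}
Every $e^{\beta F}$-conformal probability measure has full support. The set of $\beta$ for which there is such a measure is empty, a single non-zero point, or a closed half-line not containing $0$. It has at most one element when $F>0$.
\end{lemma}

\begin{proof}
Set $P(\beta)=\lim_n\frac1n\log\|L_\beta^n1\|_\infty$. This is a finite convex function, and $P(0)>0$ since the spectral radius of $A$ exceeds $1$. By the Schauder--Tychonoff theorem there are a probability measure $m$ and a number $\rho>0$ with $L_\beta^*m=\rho m$. Consider any such pair. If $0\neq f\geq0$ is continuous, irreducibility shows that $\sum_{j\leq n}L_\beta^jf>0$ everywhere for some $n$, so $m$ has full support. Since $F$ is uniformly continuous, $L^n_\beta1(x)\leq e^{o(n)}L^n_\beta1(y)$ uniformly over pairs with $x_1=y_1$. Hence $\rho^n=\int L_\beta^n1\,dm=e^{o(n)}\|L_\beta^n1\|_\infty$, and $\rho=e^{P(\beta)}$. It follows that a conformal probability measure exists if and only if $P(\beta)=0$.

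Suppose that $P(\beta_1)=0$. After changing the sign of $F$ we may assume that $\beta_1>0$. For $\beta\geq\beta_1$ we have $L_\beta^n1\leq(L_{\beta_1}^n1)^{\beta/\beta_1}$, so $P(\beta)\leq0$. Being convex, $P$ is therefore non-increasing, and its zero set is a closed interval in $(0,\infty)$. If this interval contains two points, convexity gives $P\geq 0$ to the right of them, so it is a half-line. Finally, $P$ is strictly decreasing when $F>0$.
\end{proof}

We now introduce the potentials that will be used. From here on $\beta_0>0$ is fixed and
$$
I=[\beta_0,\infty)\quad\text{or}\quad I=\{\beta_0\}.
$$
Choose a periodic orbit and a non-empty cylinder set disjoint from it. Passing to a higher block presentation changes $(X,\sigma)$ only by a conjugacy, so we may assume that this cylinder is $[o]$ for a symbol $o$. A \emph{loop} is a word $r$ which begins with $o$, contains no other $o$, and is such that $ro$ is admissible. A \emph{head} is a possibly empty word $u$ without $o$ such that $uo$ is admissible. There are infinitely many loops because some periodic orbit avoids $[o]$. (For $O_2$ one can take $o=0$, with loops $01^j$.)

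Fix distinct loops $c_1,c_2,d_1,d_2,d_3$, all of length at most $\ell$. Put $C=\{c_1\}$ when $I$ is a half-line and $C=\{c_1,c_2\}$ when $I$ is a point. Put $D=\{d_1,d_2,d_3\}$, and let $J$ be the set of loops not in $C\cup D$. Set
$$
\delta=(\ell\beta_0)^{-1}\log|C|,\qquad(\gamma_1,\gamma_2,\gamma_3)=(0,1,\sqrt2).
$$
For $T>0$ define a locally constant function $G\geq\delta$ by
$$
G(x)-\delta=\begin{cases}
(\ell-|c|)\delta, & x\in[co],\ c\in C,\\
(\ell-|d_i|)\delta+T+\gamma_i, & x\in[d_io],\\
T, & \text{for all other }x\in[o],\text{ and when }o\notin\{x_1,\dots,x_\ell\},\\
0, & \text{otherwise.}
\end{cases}
$$
When $uo$ is admissible, the number $E(u)=G^{(|u|)}(ux)$ is the same for all $x\in[o]$. We have $E(c)=\ell\delta$ for $c\in C$, and hence
\begin{equation}\label{blank}
\sum_{c\in C}e^{-\beta E(c)}=1,\quad\beta\in I.
\end{equation}
Moreover $E(d_i)=\ell\delta+T+\gamma_i$, while $E(r)\geq T+T(|r|-\ell)_+$ for $r\in J$ and $E(u)\geq T(|u|-\ell)_+$ for heads $u$. We can therefore fix $T$ so large that $|\Sigma|e^{-\beta_0T}<1$ and such that
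$$
\kappa(\beta)=\sum_{d\in D}e^{-\beta E(d)},\qquad\eta(\beta)=\sum_{r\in J}e^{-\beta E(r)},\qquad W(\beta)=\sum_{u\text{ a head}}e^{-\beta E(u)}
$$
are finite and continuous on $I$, with $\kappa+\eta\leq\frac18$ there.

By a \emph{colouring} we mean a surjection $\chi$ with finite fibres from $\mathbb N=\{1,2,\dots\}$ onto a set $\Gamma$, together with numbers $\lambda_v>0$, $v\in\Gamma$, such that $\lambda_{\chi(n)}\to\infty$. Let $\lambda_{v_0}$ be the smallest of these numbers. For $x\in[o]$, put $\nu(x)=n$ when
\begin{equation}\label{parse}
x=r_1\cdots r_{n-1}y,\qquad r_i\in C,\quad y\in[o]\setminus\bigcup_{c\in C}[co],
\end{equation}
and put $\nu(x)=\infty$ when $x$ is an infinite concatenation of loops from $C$. The map $\nu:[o]\to\mathbb N\cup\{\infty\}$ is continuous, so the sets
$$
X_v=\{x\in[o]:\nu(x)\in\chi^{-1}(v)\},\quad v\in\Gamma,
$$
are clopen and non-empty. The function $b$ on $[o]$ which is $1/\lambda_v$ on $X_v$ and $0$ where $\nu=\infty$ is continuous. Set
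$$
a(n)=\tfrac12(\log n)^2 .
$$
When $x$ is as in \eqref{parse} with $n\geq2$, put
$$
H(x)=\big(a(n)-a(n-1)\big)\cdot\begin{cases}b(z), & \text{if }y=dz\text{ with }d\in D,\ z\in[o],\\ 1/\lambda_{v_0}, & \text{otherwise,}\end{cases}
$$
and put $H(x)=0$ for all other $x\in X$. The function $H$ is continuous on each of the clopen sets $\{\nu=n\}$, and $a(n)-a(n-1)\to0$, so it is continuous on $X$. The potential of the colouring is
\begin{equation}\label{F}
F=G+H .
\end{equation}
Note that $F\geq0$, and that $F\geq\delta>0$ when $I$ is a point.

A \emph{block} of \emph{size} $n$ is a word $u=r_1\cdots r_n$, where $r_1,\dots,r_{n-1}\in C$ and $r_n\in D\cup J$. For $x\in[o]$ the values of $H$ along $u$ telescope, and we get
\begin{equation}\label{energy}
F^{(|u|)}(ux)=E(u)+\begin{cases}a(n)b(x), & r_n\in D,\\ a(n)/\lambda_{v_0}, & r_n\in J.\end{cases}
\end{equation}
By \eqref{blank}, for $\beta\in I$ and $x\in X_w$ the sum of $e^{-\beta F^{(|u|)}(ux)}$ over all blocks $u$ of size $n$ is
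$$
q_\beta(n,w)=\kappa(\beta)e^{-\beta a(n)/\lambda_w}+\eta(\beta)e^{-\beta a(n)/\lambda_{v_0}} .
$$
Define a matrix over $\Gamma$, with bounded rows, by
$$
Q_\beta(v,w)=\sum_{n\in\chi^{-1}(v)}q_\beta(n,w),
$$
and let $\mathcal H_\beta$ be the set of probability vectors $h$ on $\Gamma$ with $Q_\beta h=h$.

\begin{lemma}\label{harm}
Let $F$ be given by \eqref{F} and let $\beta\in I$. The formula $h_\omega(v)=W(\beta)\omega(1_{X_v})$ defines an affine bijection $\omega\mapsto h_\omega$ from the $\beta$-KMS states of $\sigma^F$ onto $\mathcal H_\beta$. Every $e^{\beta F}$-conformal probability measure vanishes on the eventually periodic points.
\end{lemma}

\begin{proof}
Let $m$ be an $e^{\beta F}$-conformal probability measure, and let $Y$ be the set of points containing no $o$. Since $F\geq T$ on $Y$ and $\sigma(Y)\subseteq Y$, we have $m(Y)\leq|\Sigma|e^{-\beta T}m(Y)$, so $m(Y)=0$. Next let $Y'=\{\nu=\infty\}$. As $u$ runs through the blocks ending in $D$, the sets $uY'$ are disjoint. By \eqref{conf}, \eqref{blank} and \eqref{energy}, those for which $u$ has size $n$ have total measure $\kappa(\beta)m(Y')$, for every $n$. Hence $m(Y')=0$. It follows that $m$ is concentrated on
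$$
\Omega=X\setminus\bigcup_{j\geq0}\sigma^{-j}(Y\cup Y').
$$
This set satisfies $\sigma^{-1}(\Omega)=\Omega$, and it consists of the points $u_0u_1u_2\cdots$, where $u_0$ is a head and $u_1,u_2,\dots$ are blocks. A point $x\in\Omega$ of period $p$ has $F^{(p)}(x)\geq T>0$, so $m(\{x\})=0$ by \eqref{conf}. Thus the countable set of eventually periodic points is null. By Theorem \ref{Nesh} we may work with measures instead of states.

Put $h(v)=W(\beta)m(X_v)$. Let $u=u_0u_1\cdots u_j$ be a head followed by $j\geq0$ blocks. By \eqref{energy}, $F^{(|u|)}$ has a constant value $F(u,w)$ on $uX_w$, and
\begin{equation}\label{cyl}
m(uX_w)=W(\beta)^{-1}e^{-\beta F(u,w)}h(w).
\end{equation}
For each $j$ the sets $uX_w$ partition $\Omega$. These partitions refine each other and generate the Borel sets of $\Omega$, so $h$ determines $m$. Summing \eqref{cyl} for $j=0$ shows that $h$ is a probability vector. Decomposing $X_v\cap\Omega$ according to the first block and the colour of the remainder gives $h=Q_\beta h$.

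Conversely, let $h\in\mathcal H_\beta$. The equation $h=Q_\beta h$ says that the numbers \eqref{cyl} are consistent under refinement. By Kolmogorov's theorem they define a probability measure $m$ on $\Omega$. When $j\geq1$, the word $u'$ obtained by deleting the first letter of $u$ is again a head followed by blocks, $\sigma(uX_w)=u'X_w$, and $F$ takes the constant value $F(u,w)-F(u',w)$ on $uX_w$. So the conformality condition holds for the sets $uX_w$ with $j \geq 1$, and hence in general.
\end{proof}

\section{Proof of the main result}\label{sec3}

Throughout this section
$$
\epsilon_k=2^{-k},\qquad I_k=I\cap[\beta_0,\beta_0+k],
$$
and $\|\cdot\|$ denotes the $\ell^1$-norm or the corresponding operator norm. For a finite set $B$, let $\Delta(B)$ be the simplex of probability vectors on $B$.

A \emph{matrix system} over $I$ consists of non-empty finite sets $\Gamma_k$, $k\geq0$, with $|\Gamma_0|=1$, and $\Gamma_k\times\Gamma_{k+1}$-matrices $M_k(\beta)$ which depend continuously on $\beta\in I$ and have their columns in $\Delta(\Gamma_k)$. These matrices are contractions. We write $M_{j,k}=M_jM_{j+1}\cdots M_{k-1}$ and $M_{k,k}=1$. The \emph{limit} of the system is
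$$
\Lambda=\Big\{\big(\beta,(t_k)_k\big)\in I\times\prod_k\Delta(\Gamma_k):\ t_k=M_k(\beta)t_{k+1}\text{ for all }k\Big\}.
$$
Its projection to $I$ is proper and surjective. We use twice that a continuous fibre-preserving bijection between locally compact Hausdorff spaces which are proper over $\mathbb R$ is a homeomorphism.

Our first aim is to write a given bundle as such a limit. This extends the following theorem of Lazar and Lindenstrauss, \cite[p.~186]{LL}: every infinite-dimensional metrizable Choquet simplex is an inverse limit of simplices of dimensions $0,1,2,\dots$ with surjective affine connecting maps. We also need that a subspace of the continuous affine functions on a compact convex set is dense if it contains the constants and separates points, \cite[Corollary I.1.5]{Al}.

\begin{lemma}\label{part}
Let $(S,\pi)$ be a proper simplex bundle with $\pi(S)=I$. Let $f:S\to\mathbb R^d$ be continuous and fibrewise affine, let $K\subseteq I$ be compact and let $\epsilon>0$. There are a finite set $B$, a continuous fibrewise affine map $e:S\to\Delta(B)$ and continuous maps $y_w:I\to\conv f(S)$, $w\in B$, such that
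\begin{enumerate}
\item $\|f(s)-\sum_we_w(s)y_w(\pi(s))\|\leq\epsilon$ for $s\in\pi^{-1}(K)$, and
\item $y_w(\beta)\in\conv f\big(\pi^{-1}([\beta-\epsilon,\beta+\epsilon])\big)$ for $\beta\in K$ and $w \in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\beta\in K$. By the results just quoted, there are a continuous affine surjection $(e_j)_j$ of $\pi^{-1}(\beta)$ onto a finite-dimensional standard simplex and an affine map $g$ on that simplex such that $\|f-g\circ(e_j)_j\|<\epsilon/2$ on $\pi^{-1}(\beta)$. Choose $s_j\in\pi^{-1}(\beta)$ over the $j$'th vertex. Then
\begin{equation}\label{local}
\Big\|f(s)-\sum_je_j(s)f(s_j)\Big\|<\epsilon
\end{equation}
on $\pi^{-1}(\beta)$. The restrictions of the elements of $\mathcal A(S,\pi)$ are dense among the continuous affine functions on $\pi^{-1}(\beta)$. After a small perturbation which preserves \eqref{local}, we may therefore assume that $e_j\in\mathcal A(S,\pi)$, that $\sum_je_j=1$ on $S$, and that $e_j>0$ on $\pi^{-1}(\beta)$. Since $\pi$ is proper, positivity and \eqref{local} persist on $\pi^{-1}(O)$ for a relatively open neighbourhood $O\subseteq I$ of $\beta$ of diameter less than $\epsilon$.

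Cover $K$ by finitely many such sets $O_1,\dots,O_p$, with data $e^i_j$ and $s^i_j$. Add $O_0=I\setminus K$, with the single function $e^0_1=1$ and an arbitrary point $s^0_1 \in S$. Let $\psi_0,\dots,\psi_p$ be a partition of unity on $I$ with $\supp\psi_i\subseteq O_i$. Let $\theta_i:I\to[0,1]$ be continuous, equal to $1$ on $\supp\psi_i$ and $0$ outside $O_i$. The maps
$$
e_{(i,j)}=(\psi_i\circ\pi)e^i_j,\qquad y_{(i,j)}=\theta_if(s^i_j)+(1-\theta_i)\sum_{i'}\psi_{i'}f(s^{i'}_1)
$$
have the required properties.
\end{proof}

\begin{lemma}\label{limit}
Every proper simplex bundle $(S,\pi)$ with $\pi(S)=I$ is isomorphic to the limit of a matrix system over $I$.
\end{lemma}

\begin{proof}
By second countability there is a sequence $f_0,f_1,\dots$ in $\mathcal A(S,\pi)$ which separates points. Let $\Gamma_0$ be a point and $e^0=1$. Suppose that $e^k:S\to\Delta(\Gamma_k)$ and $M_0,\dots,M_{k-1}$ have been chosen. Take $0<\rho_k\leq\epsilon_k$ such that
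\begin{equation}\label{modulus}
\|M_{j,k}(\beta)-M_{j,k}(\beta')\|\leq\epsilon_k\quad\text{when }j\leq k,\ \ \beta,\beta'\in I_k,\ \ |\beta-\beta'|\leq\rho_k .
\end{equation}
Apply Lemma \ref{part} to $f=(e^k,f_0,\dots,f_k)$, $K=I_k$ and $\epsilon=\rho_k$. Call the resulting set $\Gamma_{k+1}$ and the resulting map $e^{k+1}$. Let the $w$'th column of $M_k(\beta)$ be the $\Delta(\Gamma_k)$-component of $y_w(\beta)$.

By (1) we have $\|e^k(s)-M_k(\pi(s))e^{k+1}(s)\|\leq\epsilon_k$ on $\pi^{-1}(I_k)$. Hence $\Theta_j(s)=\lim_kM_{j,k}(\pi(s))e^k(s)$ exists, and
\begin{equation}\label{theta}
\|\Theta_j(s)-M_{j,k}(\pi(s))e^k(s)\|\leq2\epsilon_k,\qquad j\leq k,\ \ s\in\pi^{-1}(I_k).
\end{equation}
So $\Theta=(\pi,(\Theta_j)_j):S\to\Lambda$ is continuous and fibrewise affine.

If $\Theta(s)=\Theta(s')$, then $\pi(s)=\pi(s')=\beta$, and $\|e^k(s)-e^k(s')\|\to0$ by \eqref{theta}. By (1) and (2), for large $k$ the function $f_i$ is within $\epsilon_k$, on $\pi^{-1}(\beta)$, of a linear combination of the $e^{k+1}_w$ whose coefficients are bounded by the maximum of $|f_i|$ on $\pi^{-1}([\beta-1,\beta+1])$. Thus $f_i(s)=f_i(s')$ for all $i$, and $s=s'$.

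Let $(\beta,(t_j)_j)\in\Lambda$, and let $k$ be so large that $\beta\in I_{k-1}$. Since $t_k=M_k(\beta)t_{k+1}$, property (2) gives a probability measure $\mu_k$ on $\pi^{-1}([\beta-\rho_k,\beta+\rho_k])$ with $t_k=\int e^k\,d\mu_k$. For $j\leq k$ we have $t_j=\int M_{j,k}(\beta)e^k\,d\mu_k$, so $\|t_j-\int\Theta_j\,d\mu_k\|\leq3\epsilon_k$ by \eqref{modulus} and \eqref{theta}. A weak* cluster point of $(\mu_k)$ is a probability measure on $\pi^{-1}(\beta)$, and its barycentre $s$ satisfies $\Theta_j(s)=t_j$ for all $j$. So $\Theta$ is bijective, and hence an isomorphism.
\end{proof}

The next lemma explains the choice of the function $a$. Its proof begins with the greedy rounding familiar from the chairman assignment problem, \cite{Ti}.

\begin{lemma}\label{colour}
Let $K\subseteq(0,\infty)$ be a compact interval or a point, let $B$ be a finite set, and let $\xi:K\to\Delta(B)$ be continuous. Put $\Xi_\lambda(\beta)=\sum_ne^{-\beta a(n)/\lambda}$. There are maps $\chi_\lambda:\mathbb N\to B$, $\lambda>0$, such that as $\lambda\to\infty$,
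$$
\Xi_\lambda(\beta)\to\infty\qquad\text{and}\qquad\frac1{\Xi_\lambda(\beta)}\sum_{n\in\chi_\lambda^{-1}(v)}e^{-\beta a(n)/\lambda}\to\xi_v(\beta),
$$
uniformly for $\beta\in K$ and $v\in B$.
\end{lemma}

\begin{proof}
Extend $\xi$ continuously to $[0,\infty]$ and put $\xi^n=\xi(\lambda/\log n)$. Starting from $R_0=0\in\mathbb R^B$, let $\chi_\lambda(n)$ be a coordinate at which $R_{n-1}+\xi^n$ is largest, and set $R_n=R_{n-1}+\xi^n-1_{\{\chi_\lambda(n)\}}$. By induction, the coordinates of $R_n$ have sum $0$ and exceed $-1$. So they are bounded in absolute value by $|B|$. The function $\phi(x)=e^{-\beta(\log x)^2/2\lambda}$ decreases from $1$ to $0$ on $[1,\infty)$, and summation by parts gives
$$
\Big|\sum_{n\in\chi_\lambda^{-1}(v)}\phi(n)-\sum_n\xi_v(\lambda/\log n)\phi(n)\Big|\leq|B| .
$$
The sum of $\phi$ over the integers in any subinterval of $[1,\infty)$ differs by at most $1$ from its integral over that interval. With $x=e^{\lambda s}$ we have
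$$
\phi(x)\,dx=\lambda e^{\lambda/2\beta}e^{-\beta\lambda(s-1/\beta)^2/2}\,ds,\quad s\geq0 .
$$
This is a multiple of the Gaussian with mean $1/\beta$ and variance $1/(\beta\lambda)$. Hence $\Xi_\lambda(\beta)\to\infty$, and the distribution of $\lambda/\log n$ under the weights $\phi(n)/\Xi_\lambda(\beta)$ concentrates at $\beta$, uniformly on $K$. The lemma follows from the uniform continuity of $\xi$.
\end{proof}

Now fix an arbitrary matrix system over $I$, with limit $\Lambda$. We shall construct a colouring with $\Gamma=\bigsqcup_k\Gamma_k$. Order $\Gamma$ linearly so that $\Gamma_k$ precedes $\Gamma_{k+1}$, let $v_k$ be the last element of $\Gamma_k$, and put $U_k=\Gamma_0\cup\dots\cup\Gamma_{k-1}$. The numbers $\lambda_v$ will increase with $v$ in steps of at least $1$. Writing $\tau(n,w)=e^{-\beta_0a(n)/\lambda_w}$, we then have
\begin{equation}\label{qbound}
q_\beta(n,w)\leq\tfrac18\tau(n,w)\leq\tfrac18,\quad\beta\in I .
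\end{equation}
Put $\alpha_k=\beta_0k/(k+1)$. The colouring will come with integers $1=N_0<N_1<\cdots$ such that the following hold.
\begin{enumerate}
\item[a)] $N_{k+1}\geq\max\{N_k^2,2N_k\}$. The map $\chi$ sends $[N_k,N_{k+1})$ onto $\Gamma_k$, and it sends $[N_k,2N_k)$ to $v_k$.
\item[b)] $\sum_nn^2\tau(n,v_0)\leq2$, and for $k\geq1$,
$$
\sum_{n\geq N_k}\tau(n,v_k)\leq\epsilon_k,\qquad\sum_{n\geq N_k}n^2\tau(n,w)\leq\epsilon_k\quad\text{for }w\in U_{k+1}\setminus\{v_k\}.
$$
\item[c)] $\kappa(\beta_0)N_ke^{-\alpha_ka(2N_k)/\lambda_{v_k}}>1$ for $k\geq1$.
\end{enumerate}
Two further conditions involve the partition functions
$$
Z_k(w)=1+\sum_{j\geq1}\ \sum_{u_1,\dots,u_j\in U_k}Q_\beta(u_1,u_2)\cdots Q_\beta(u_{j-1},u_j)Q_\beta(u_j,w),\quad w\notin U_k,
$$
whose dependence on $\beta\in I$ we suppress. Note that $Z_k(w)$ depends only on the restriction of $\chi$ to $[1,N_k)$, on $\lambda_u$ for $u\in U_k$, and on $\lambda_w$. It is non-decreasing in $\lambda_w$.

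\begin{lemma}\label{Z}
Suppose that $N_0,\dots,N_k$, the numbers $\lambda_w$ for $w\in U_{k+1}$, and $\chi$ on $[1,N_k)$ have been chosen in accordance with {\rm a)} and {\rm b)}. Then for $\beta\in I$ the restriction $Q_{\beta,k}$ of $Q_\beta$ to $U_k\times U_k$ has spectral radius at most $\frac12$. For every value $\lambda_w\geq\lambda_{v_0}$, the function $Z_k(w)$ is continuous in $\beta$ and $1\leq Z_k(w)\leq N_k^2$.
\end{lemma}

\begin{proof}
We may assume that $k\geq1$. Put $g(v)=N_j^2$ for $v\in\Gamma_j$, so that $g(\chi(n))\leq n^2$. Let $w\in\Gamma_j$ with $1\leq j<k$. Splitting the sum at $N_j$ and $N_{j+1}$ and using \eqref{qbound}, a) and b), we get
$$
\sum_{u\in U_k}g(u)Q_\beta(u,w)=\sum_{n<N_k}g(\chi(n))q_\beta(n,w)\leq\tfrac18\big(N_{j-1}^2N_j+N_j^2\epsilon_j+\epsilon_{j+1}\big)\leq\tfrac12g(w).
$$
For $w=v_0$ the left side is at most $\frac14$, by b). Thus $gQ_{\beta,k}\leq\frac12g$ as row vectors. This bounds the spectral radius. It also shows that the row vector $z=(1,\dots,1)(1-Q_{\beta,k})^{-1}$, which is continuous in $\beta$, satisfies $z\leq2g\leq2N_{k-1}^2$. Hence
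$$
Z_k(w)=1+\sum_{u\in U_k}z(u)Q_\beta(u,w)\leq1+\tfrac14N_{k-1}^2N_k\leq N_k^2.\qedhere
$$
\end{proof}

For $w\notin U_{k+1}$ put $Z'_k(w)=\sum_{v\in\Gamma_k}Z_k(v)Q_\beta(v,w)$. Every term in the expansion of $Z_k'(w)$ occurs in that of $Z_{k+1}(w)$, so
\begin{equation}\label{Zprime}
Z'_k(w)\leq Z_{k+1}(w).
\end{equation}
The last two conditions are required for all $k\geq0$, $w\in\Gamma_{k+1}$ and $\beta\in I_k$.
\begin{enumerate}
\item[d)] $Z'_k(w)\geq N_k^2/\epsilon_k$.
\item[e)] $\displaystyle\sum_{v\in\Gamma_k}\Big|\frac{Z_k(v)Q_\beta(v,w)}{Z'_k(w)}-M_k(\beta)_{v,w}\Big|\leq\epsilon_k$.
\end{enumerate}

\begin{lemma}\label{exist}
There is a colouring which satisfies {\rm a)--e)}.
\end{lemma}

\begin{proof}
Choose $\lambda_{v_0}$ so small that the first inequality in b) holds. Suppose that we have the data in Lemma \ref{Z}, and that the conditions concerning these data hold. Then the functions $Z_k(v)$, $v\in\Gamma_k$, are already determined. Give $[N_k,2N_k)$ the colour $v_k$, and use each colour in $\Gamma_k$ once on the next $|\Gamma_k|$ integers.

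We treat the elements $w\in\Gamma_{k+1}$ one at a time, in order. Suppose that $\chi$ is defined on $[1,n_0)$ when we reach $w$. Let $\chi_\lambda:\mathbb N\to\Gamma_k$ be given by Lemma \ref{colour} for $K=I_k$ and
$$
\xi_v(\beta)=\frac{M_k(\beta)_{v,w}/Z_k(v)}{\sum_{v'\in\Gamma_k}M_k(\beta)_{v',w}/Z_k(v')} .
$$
For a large $\lambda$, to be specified, set
$$
\lambda_w=\lambda,\qquad n_1=\big\lceil e^{2\lambda/\alpha_{k+2}}\big\rceil,\qquad\chi=\chi_\lambda\ \text{ on }[n_0,n_1).
$$
For $n\geq n_1$ we have $\tau(n,w)\leq n^{-\beta_0/\alpha_{k+2}}$. Since $\alpha_{k+2}<\beta_0$, it follows that
\begin{equation}\label{tail}
\sum_{n\geq n_1}\tau(n,w)\to0\quad\text{as }\lambda\to\infty .
\end{equation}
Once this sum is at most $1$ we have, however $\chi$ is later defined on $[n_1,\infty)$,
$$
\Big|Q_\beta(v,w)-\kappa(\beta)\sum_{n\in\chi_\lambda^{-1}(v)}e^{-\beta a(n)/\lambda}\Big|\leq n_0+3,\qquad v\in\Gamma_k,\ \beta\in I_k .
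$$
Here the three sources of error are the integers $n<n_0$, the integers $n\geq n_1$, and the second term of $q_\beta$. By Lemma \ref{colour}, $Q_\beta(v,w)/(\kappa(\beta)\Xi_\lambda(\beta))\to\xi_v(\beta)$ and $\kappa(\beta)\Xi_\lambda(\beta)\to\infty$, uniformly on $I_k$ and uniformly in the later choices. The vector $(Z_k(v)\xi_v(\beta))_v$ is proportional to the $w$'th column of $M_k(\beta)$, and $1\leq Z_k(v)\leq N_k^2$. So d) and e) hold for $w$ when $\lambda$ is large enough.

When $w=v_{k+1}$ we set $N_{k+1}=n_1$, and we must also obtain a), b) and c) at level $k+1$. The inequality in a) holds for large $\lambda$. The first tail estimate in b) follows from \eqref{tail}. The second holds for large $\lambda$ because it concerns tails of finitely many fixed convergent series. Finally,
$$
N_{k+1}e^{-\alpha_{k+1}a(2N_{k+1})/\lambda}=N_{k+1}^{\,1-\alpha_{k+1}/\alpha_{k+2}+o(1)}\to\infty\quad\text{as }\lambda\to\infty,
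$$
which gives c).
\end{proof}

Fix such a colouring. For $h\in\ell^1(\Gamma)$ and $\beta\in I$ define
$$
p_k(h)=\big(Z_k(v)h(v)\big)_{v\in\Gamma_k}\in\mathbb R^{\Gamma_k}.
$$
If $Q_\beta h=h$ on $U_k$, then $h|_{U_k}=(1-Q_{\beta,k})^{-1}\big(Q_\beta(h1_{\Gamma\setminus U_k})\big)|_{U_k}$. Consequently
\begin{equation}\label{mass}
\|h\|\leq\sum_{w\notin U_k}Z_k(w)|h(w)|,\quad\text{with equality if }h\geq0 .
\end{equation}
For $l\in\mathbb N$, let $\mathcal H^l_\beta$ be the set of probability vectors $h$ which vanish outside $U_{l+1}$ and satisfy $Q_\beta h=h$ on $U_l$. Put $\mathcal H^\infty_\beta=\mathcal H_\beta$.

\begin{lemma}\label{key}
Let $1\leq k<l\leq\infty$, $\beta\in I_k$ and $h\in\mathcal H^l_\beta$. Then
\begin{equation}\label{tight}
\sum_{w\notin U_{k+1}}Z_k(w)h(w)\leq2\epsilon_k
\end{equation}
and
\begin{equation}\label{step}
\|p_k(h)-M_k(\beta)p_{k+1}(h)\|\leq9\epsilon_k .
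\end{equation}
\end{lemma}

\begin{proof}
Write $p_j=p_j(h)$. We have $\|p_j\|\leq1$ for all $j$; this follows from \eqref{mass} when $j\leq l$, and $p_j=0$ when $j>l$. Let $j\geq i\geq k$ and $w\in\Gamma_{j+1}$. By Lemma \ref{Z}, d) and \eqref{Zprime}, $Z_i(w)\leq N_j^2\leq\epsilon_jZ_{j+1}(w)$. Hence
\begin{equation}\label{tight2}
\sum_{w\notin U_{i+1}}Z_i(w)h(w)\leq\sum_{j\geq i}\epsilon_j\|p_{j+1}\|\leq2\epsilon_i,\quad i\geq k .
\end{equation}
This proves \eqref{tight}. Together with \eqref{mass} it gives $\|p_k\|\geq1-2\epsilon_k$.

For $v\in\Gamma_k$ we have $p_k(v)=\sum_wZ_k(v)Q_\beta(v,w)h(w)$. Let $y(v)$ be the part of this sum in which $w\in\Gamma_{k+1}$. We estimate the remaining terms, summed over $v \in \Gamma_k$. By \eqref{Zprime} and \eqref{tight2} with $i=k+1$, those with $w\notin U_{k+2}$ contribute at most $\epsilon_k$. For $w\in U_{k+1}$ we use that $Z_k(v)\leq Z_k(v_k)$ to get
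$$
\sum_{v\in\Gamma_k}Z_k(v)Q_\beta(v,w)\leq Z_k(v_k)\sum_{n\geq N_k}\tau(n,w).
$$
By b), the term $w=v_k$ contributes at most $\epsilon_kp_k(v_k)\leq\epsilon_k$. Since $Z_k(v_k)\leq N_k^2$, condition b) also shows that the other $w\in U_{k+1}$ together contribute at most $\epsilon_k$. Thus $\|p_k-y\|\leq3\epsilon_k$.

Put $p'(w)=Z'_k(w)h(w)$ for $w\in\Gamma_{k+1}$. Then $0\leq p'\leq p_{k+1}$ and $\|p'\|=\|y\|\geq1-5\epsilon_k$, so $\|p_{k+1}-p'\|\leq5\epsilon_k$. Finally, $\|y-M_k(\beta)p'\|\leq\epsilon_k$ by e). Adding the three estimates gives \eqref{step}.
\end{proof}

\begin{lemma}\label{iso}
Let $F$ be the potential \eqref{F} of the colouring. The part of the KMS bundle of $\sigma^F$ which lies over $I$ is isomorphic to $\Lambda$.
\end{lemma}

\begin{proof}
For $\beta\in I$ and $h\in\mathcal H_\beta$, set $\Psi_j(h)=\lim_kM_{j,k}(\beta)p_k(h)$. By \eqref{step} the limit exists, uniformly in $h$ and for $\beta$ in compact subsets of $I$, and
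\begin{equation}\label{psi}
\|\Psi_k(h)-p_k(h)\|\leq18\epsilon_k,\qquad k\geq1,\ \beta\in I_k .
\end{equation}
Since $\|p_k(h)\|\to1$, we have $(\beta,(\Psi_j(h))_j)\in\Lambda$. The functions $W$, $Z_k(v)$ and $M_k$ are continuous in $\beta$, and $1_{X_v}\in C(X)$. So $(\omega,\beta)\mapsto(\beta,(\Psi_j(h_\omega))_j)$ is continuous and fibrewise affine. By Lemma \ref{harm} it remains to show, for each $\beta\in I$, that $\Psi=(\Psi_j)_j$ is a bijection from $\mathcal H_\beta$ onto the fibre of $\Lambda$. Below, $k \geq 1$ is so large that $\beta\in I_k$.

If $\Psi(h)=\Psi(h')$, then \eqref{mass}, \eqref{tight} and \eqref{psi} give
$$
\|h-h'\|\leq\|p_k(h)-p_k(h')\|+4\epsilon_k\leq40\epsilon_k
$$
for all such $k$. Hence $h=h'$.

Let $(\beta,(t_j)_j)\in\Lambda$. Define $h^l$ to be $t_l(w)/Z_l(w)$ for $w\in\Gamma_l$ and zero outside $U_{l+1}$, and on $U_l$ let it be the unique solution of $Q_\beta h^l=h^l$. This solution is non-negative by Lemma \ref{Z}, and \eqref{mass} shows that $h^l\in\mathcal H^l_\beta$. Since $p_l(h^l)=t_l$, it follows from \eqref{step} that $\|p_k(h^l)-t_k\|\leq18\epsilon_k$ for $l>k$. By \eqref{tight}, $h^l$ has mass at most $2\epsilon_k$ outside $U_{k+1}$. So a subsequence of $(h^l)$ converges in $\ell^1(\Gamma)$ to a probability vector $h$, and $h\in\mathcal H_\beta$ because the rows of $Q_\beta$ are bounded. Now \eqref{psi} gives $\|\Psi_k(h)-t_k\|\leq36\epsilon_k$. Applying $M_{j,k}(\beta)$ and letting $k\to\infty$, we find that $\Psi_j(h)=t_j$ for all $j$.
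\end{proof}

\begin{lemma}\label{none}
The flow $\sigma^F$ has no $\beta$-KMS states for $\beta\notin I$.
\end{lemma}

\begin{proof}
By Lemma \ref{iso} there is a $\beta_0$-KMS state. If $I$ is a point then $F>0$, and Lemma \ref{temp} applies. Let $I$ be a half-line, so that $C=\{c_1\}$ and $E(c_1)=0$. By Lemma \ref{temp} we need only exclude $0<\beta<\beta_0$. Suppose that $m$ is an $e^{\beta F}$-conformal probability measure for such a $\beta$, and choose $k$ with $\alpha_k\geq\beta$. By a), the set $X_{v_k}$ contains the disjoint sets $c_1^{n-1}dX_{v_k}$, where $d\in D$ and $N_k\leq n<2N_k$. Thus \eqref{conf} and \eqref{energy} give
$$
m(X_{v_k})\geq\kappa(\beta_0)N_ke^{-\alpha_ka(2N_k)/\lambda_{v_k}}\,m(X_{v_k}).
$$
This contradicts c), since $m$ has full support.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
Theorem \ref{Nesh} and Lemma \ref{temp} show that (i) implies (ii). For the converse, the empty bundle is realized by $F=0$. Replacing $F$ by $-F$ changes the sign of the inverse temperatures, so we may assume that $\pi(S)=I$. By Lemma \ref{limit}, $(S,\pi)$ is the limit of a matrix system. By Lemmas \ref{exist}, \ref{iso} and \ref{none}, this limit is the KMS bundle of a potential of the form \eqref{F}. Such a potential is non-negative, and it is strictly positive when $I$ is a point.
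\end{proof}

\begin{proof}[Proof of Corollary \ref{COR}]
Item (1) is the case $\pi(S)=\{\beta_0\}$.

For (2), choose a metric on the KMS bundle. By properness, the set of $\beta$ whose fibre has diameter at least $1/n$ is closed, so the set in question is $F_\sigma$. Conversely, let $K_n\subseteq[\beta_0,\infty)$, $n\in\mathbb N$, be closed. Consider the pairs $(\beta,\mu)$, where $\beta\geq\beta_0$ and $\mu$ is a probability measure on $\{0\}\cup\{1/n:n\in\mathbb N\}$ with $\mu(\{1/n\})=0$ whenever $\beta\notin K_n$. They form a proper simplex bundle whose fibre is a single point exactly when $\beta\in[\beta_0,\infty)\setminus\bigcup_nK_n$.

For (3), take $|\Gamma_k|=k+1$. The sequences $(M_k)_k$ of matrices with columns in $\Delta(\Gamma_k)$ form a compact convex metrizable set. Mapping a Cantor set onto it and interpolating linearly, we obtain a matrix system over $[\beta_0,\infty)$ which runs through all these sequences as $\beta$ runs through $[\beta_0,\beta_0+1]$. Every infinite-dimensional metrizable Choquet simplex is the inverse limit of such a sequence by \cite{LL}. For a finite-dimensional simplex one can use retractions onto a fixed face. Now apply Lemmas \ref{exist}, \ref{iso} and \ref{none}.
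\end{proof}

\section{Factor types}\label{sec4}

\begin{thm}\label{types}
Let $F$ be a potential of the form \eqref{F}, let $\beta\in I$, and let $\omega$ be an extremal $\beta$-KMS state for $\sigma^F$. Then $\pi_\omega(O_A)''$ is the hyperfinite factor of type $III_1$. In particular, the potential in Theorem \ref{MAIN} can be chosen so that all extremal KMS states are of this type.
\end{thm}

\begin{proof}
Let $m$ be the conformal measure of $\omega$. By Lemma \ref{harm}, almost every point has trivial isotropy. So $\pi_\omega(O_A)''$ is the von Neumann algebra, in the sense of \cite{FM}, of the equivalence relation
$$
\mathcal R=\{(x,y):\sigma^i(x)=\sigma^j(y)\text{ for some }i,j\}
$$
on $(X,m)$. It is a factor because $\omega$ is extremal, \cite[Theorem 5.3.30]{BR}, and it is injective with separable predual because $O_A$ is nuclear and separable. By Haagerup's uniqueness theorem, \cite{Ha}, it suffices to determine its type.

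Connes' invariant $S$ of this factor is the ratio set of $(\mathcal R,m)$, \cite{FM}, whose positive elements form a closed subgroup of $(0,\infty)$. A number $\rho>0$ belongs to the ratio set if every Borel set $Y$ of positive measure has a subset of positive measure which is mapped into $Y$ by a Borel injection that has its graph in $\mathcal R$ and multiplies measures by $\rho$. We verify this for $\rho=e^{-\beta\gamma_i}$, $i=2,3$. Since $\gamma_3/\gamma_2$ is irrational, it then follows that the type is $III_1$.

Let $m(Y)>0$ and $\epsilon>0$. The partitions in the proof of Lemma \ref{harm} refine each other and generate the Borel sets, so there is a set $K=uX_w$ as in \eqref{cyl} with $m(K\setminus Y)<\epsilon m(K)$. For $i=1,2,3$, let $K_i\subseteq K\cap\Omega$ consist of the points in which the block following $u$ ends in $d_i$. By \eqref{energy}, \eqref{cyl} and the inequalities $\lambda_{w'}\geq\lambda_{v_0}$, $w'\in\Gamma$,
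$$
m(K_1)\geq\theta\,m(K),\qquad\text{where }\theta=\frac{e^{-\beta E(d_1)}}{\kappa(\beta)+\eta(\beta)}>0 .
$$
Replacing this occurrence of $d_1$ by $d_i$ defines a Borel bijection $\varphi:K_1\to K_i$ with graph in $\mathcal R$. It changes the size of no block, so by \eqref{conf} and \eqref{energy} it multiplies measures by $e^{-\beta\gamma_i}$. Therefore
$$
m\big(K_1\cap Y\cap\varphi^{-1}(Y)\big)\geq\big(\theta-\epsilon-\epsilon e^{\beta\gamma_i}\big)m(K),
$$
which is positive when $\epsilon$ is small enough.
\end{proof}

\end{document}
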